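# Optimal Robustness with Smooth Error Dependence for Spanning Trees and Matroids under Explorable Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erlebach, de Lima, Megow and Schlöter gave a learning-augmented query algorithm for minimum spanning trees with competitive ratio $\min\{1+1/\gamma+5k_h/\mathrm{OPT},\,\gamma+1\}$, where $k_h$ is the hop distance of the predictions. They asked whether the gap to the optimal robustness $\gamma$ can be closed. We close it for every integer $\gamma\ge2$ and obtain the ratio $\min\{1+1/\gamma+k_h/\mathrm{OPT},\,\gamma\}$. The coefficient 1 is the smallest constant that works for all $\gamma$. The result holds for all matroids and for a smaller error measure. We also determine the optimal consistency–robustness trade-off for arbitrary query costs.

## 1. Introduction

### Model

A matroid $M$ on a finite set $E$ is given by an independence oracle. Each element $e$ has a hidden weight $w_e\in I_e$ and a prediction $\bar w_e\in I_e$. The known set $I_e$ is an open interval $(L_e,U_e)$ or a single point. Querying $e$ reveals $w_e$.

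A set of queries is *feasible* if some basis has minimum weight for all weight vectors consistent with the answers. OPT is the minimum size of a feasible set, and ALG is the number of queries made by an adaptive algorithm. Graphic matroids give the minimum spanning tree (MST) problem.

An algorithm is *$\alpha$-consistent* if $\mathrm{ALG}\le\alpha\,\mathrm{OPT}$ whenever $\bar w=w$. It is *$\rho$-robust* if $\mathrm{ALG}\le\rho\,\mathrm{OPT}$ always.

Suppose $I_v$ is open. An element $g$ *hops over* $v$ if $w_g$ and $\bar w_g$ lie in different ones of the sets $(-\infty,L_v]$, $I_v$ and $[U_v,\infty)$. Let $k^-(v)$ be the number of such $g$, and put $k^-(v)=0$ if $I_v$ is a point. The *hop distance* of [1] is $k_h=\sum_v k^-(v)$. (Counting hops over points as well would only increase it.) We use the truncated measure
$$z_v=\min\{2,k^-(v)\},\qquad \kappa=\sum_v z_v\le\min\{k_h,\,2|E|\}.$$
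By contrast, $k_h$ can be quadratic in $|E|$.

### Previous results

Without predictions, the optimal deterministic ratio is 2, both for MST [3] and for matroids [4]. Randomization gives $1+1/\sqrt2$ [5], and better ratios on special instances [8].

For MST with predictions and integer $\gamma\ge2$, Erlebach, de Lima, Megow and Schlöter [1] proved the following.

- No deterministic $\gamma$-robust algorithm is better than $(1+1/\gamma)$-consistent, and no deterministic $(1+1/\gamma)$-consistent algorithm is better than $\gamma$-robust.
- One algorithm attains this trade-off, but has no error-dependent guarantee.
- A second algorithm, their main result, satisfies
$$\mathrm{ALG}\le\min\{(1+1/\gamma)\mathrm{OPT}+5k_h,\ (\gamma+1)\mathrm{OPT}\}.$$
Their proof sharpens the second term to $\max\{3\,\mathrm{OPT},\ \gamma\,\mathrm{OPT}+1\}$.

They leave open the robustness gap and the extension to matroids. To our knowledge these bounds have not been improved. Later work treats sorting and hypergraph orientation [2], and matroids with more general uncertainty sets [7], where no constant robustness is possible.

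### New results

**Theorem 1.** For every integer $\gamma\ge2$ there is a deterministic polynomial-time algorithm that, on every matroid, satisfies
$$\mathrm{ALG}\le\min\{(1+1/\gamma)\,\mathrm{OPT}+\kappa,\ \ \gamma\,\mathrm{OPT}\}.$$

For $\gamma=2$, this improves $\min\{1.5\,\mathrm{OPT}+5k_h,\ 3\,\mathrm{OPT}\}$ to $\min\{1.5\,\mathrm{OPT}+\kappa,\ 2\,\mathrm{OPT}\}$.

**Theorem 2.** Suppose querying $e$ costs $c_e>0$, and let ALG and OPT denote costs. For every real $\gamma\ge2$ there is a deterministic polynomial-time algorithm that, on every matroid, satisfies
$$\mathrm{ALG}\le\min\Big\{\frac{\gamma}{\gamma-1}\,\mathrm{OPT}+\sum_v c_vz_v,\ \ \gamma\,\mathrm{OPT}\Big\}.$$

**Proposition 3.** The following hold for deterministic algorithms, already for MST.

(a) With unit costs, a guarantee $\mathrm{ALG}\le\alpha\,\mathrm{OPT}+\eta k_h$ requires $\alpha+\eta\ge2$.

(b) With arbitrary costs, no $\gamma$-robust algorithm is better than $\gamma/(\gamma-1)$-consistent.

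Both theorems therefore have the optimal consistency–robustness trade-off. Part (a), which is the example of [1], shows that no constant below 1 can replace the error coefficient in Theorem 1 for all $\gamma$. For fixed $\gamma$, the best coefficient lies in $[1-1/\gamma,\,1]$. We do not determine it exactly.

### Approach

We keep the two-stage plan of [1]. Stage 1 removes the elements that are predicted to be unavoidable. It uses witness sets [9] and the three-element witness sets of [1], with a new charging rule. Stage 2 must cover a bipartite graph [5, 6] whose edges change when predictions fail.

It was shown in [1] that the two ends of a changed edge are hopped over. We use a stronger fact: in a natural linear order, every vertex between the two ends is hopped over twice. Our two algorithms for Stage 2 are new. They are a flow-based sweep for $\gamma\ge3$ and a rule based on Hall's condition for $\gamma=2$.

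**Notation.** Fix the true weights and an optimal feasible set $Q$. Put $Z=\{v:z_v\ge1\}$ and $Z_2=\{v:z_v=2\}$. For a vector $a$, write $a(S)=\sum_{v\in S}a_v$. An element is *mandatory* if it lies in every feasible set. A *witness pair* is a pair of elements that meets every feasible set.

## 2. Stable states

This section gives matroid versions of structural tools from [1, 5], with proofs.

Let $A$ be a set of queried elements. An element is *unknown* if its interval is open and it is not in $A$. Otherwise it is *known*. Put $L^A_e=L_e$ and $U^A_e=U_e$ for unknown $e$, and $L^A_e=U^A_e=w_e$ for known $e$.

For a basis $T$, let $D(T,x)$ be the fundamental circuit of $x$ if $x\notin T$, and its fundamental cocircuit if $x\in T$. We use two standard facts:

- For $e\in T$ and $f\notin T$, we have $e\in D(T,f)$ if and only if $f\in D(T,e)$.
- A circuit and a cocircuit never share exactly one element.

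Call $(A,T)$ *stable* if every pair $e\in T$, $f\notin T$ with $e\in D(T,f)$ satisfies one of the following:

- (S1) $U^A_e\le L^A_f$.
- (S2) Both elements are unknown and $L_e<L_f<U_e<U_f$.

The *conflict graph* has the unknown elements as vertices and the pairs of type (S2) as edges. Its vertices in $T$ are *rows*, and the others are *columns*. By the exchange criterion for minimum bases, $A$ is feasible exactly when some stable $(A,T)$ has no edges.

Dualizing $M$ and negating all values swaps rows and columns, and preserves feasibility and stability. The word "dually" refers to this symmetry.

The *overlap* of an edge $xy$ is $I_x\cap I_y$. The overlaps at a vertex $x$ are nested. A neighbor with the largest overlap is a *best neighbor* of $x$. Stability immediately gives:

> (1) Let $x$ be unknown and $g\in D(T,x)-x$. If $x$ is a column and $w_g>L_x$, or $x$ is a row and $w_g<U_x$, then $g$ is a neighbor of $x$ and $w_g\in I_x$.

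For any $A$ and any unknown $x$, define
$$P_x=\{g\text{ known}:w_g\le L_x\}\cup\{g\text{ unknown}:L_g<L_x\},$$
$$P^x=\{g\text{ known}:w_g<U_x\}\cup\{g\ne x\text{ unknown}:U_g\le U_x\}.$$
Call $x$ *forced* if it is spanned by $P^x$ but not by $P_x$. This can be tested with the oracle, and it implies:

> (2) Every circuit through $x$ contains some $g\neq x$ with $w_g>L_x$. Every cocircuit through $x$ contains some $g\ne x$ with $w_g<U_x$.

**Lemma 4.** Forced elements are mandatory. If no element is forced, one can compute $T$ such that $(A,T)$ is stable.

*Proof.* Suppose a feasible set omits a forced element $x$ and certifies a basis $T'$. If $x\notin T'$, all other elements of $D(T',x)$ have weight at most $L_x$. If $x\in T'$, they all have weight at least $U_x$. Both cases contradict (2).

Now suppose nothing is forced. The *lower order* sorts by $L^A$, with known elements first at ties. The *upper order* sorts by $U^A$, with known elements last at ties. Break ties among known elements identically in both orders, and ties among unknown elements arbitrarily. Let $T_L$ and $T_U$ be the greedy bases, and let $x\in T_L$.

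- If $x$ is known, its upper predecessors are also lower predecessors. Hence $x\in T_U$.
- If $x$ is unknown, its lower predecessors include $P_x$, so $P_x$ does not span it. As $x$ is not forced, neither does $P^x$. All upper predecessors of $x$ lie in $P^x$, so $x\in T_U$.

Thus $T_L=T_U=:T$. The ties among unknown elements can be broken independently in the two orders, so $T$ does not depend on these choices.

For $f\notin T$, every $e\in D(T,f)-f$ therefore precedes $f$ in both orders, under all these choices. If $e$ or $f$ is known, this gives (S1). Otherwise it gives $L_e<L_f$ and $U_e<U_f$, so (S1) or (S2) holds. ∎

To *stabilize* means to query forced elements until none remains, and then compute $T$.

**Lemma 5.** Let $(A,T)$ and $(A',T')$ be stable, with $A\subseteq A'$ and conflict graphs $G$ and $G'$.

(a) A vertex of $G'$ is a row in $G'$ if and only if it is a row in $G$.

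(b) Suppose a row $e$ and a column $f$ of $G'$ are adjacent in exactly one of $G,G'$. Then $e$ has a $G$-neighbor $g$ with $w_g\le L_f$, and $f$ has a $G$-neighbor $h$ with $w_h\ge U_e$.

(c) If a vertex $x$ of $G$ is forced for some superset of $A$, then some $G$-neighbor of $x$ has its weight in $I_x$.

*Proof.* (a) Suppose $f\in T'\setminus T$ is unknown for $A'$. The circuit $D(T,f)$ and the cocircuit $D(T',f)$ share some $g\ne f$. Stability of the two states gives $U^A_g<U_f\le U^{A'}_g$. This is impossible, since upper limits never increase. The other case is dual.

(b) Since $L_f<U_e$, the element $e$ lies in exactly one of $D(T,f)$ and $D(T',f)$. So the cocircuit $D(T,e)$ and the circuit $D(T',f)$ have exactly one of $e,f$ in common. They must share a further element $g$, which lies in $T'\setminus T$. By (a), $g$ is known for $A'$, so (S1) gives $w_g\le L_f<U_e$. By (1), $g$ is a $G$-neighbor of $e$. The element $h$ is obtained dually.

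(c) Apply (2) to $D(T,x)$ and use (1). ∎

Two consequences will be used repeatedly.

- If no neighbor of $x$ has its weight in $I_x$, then $x$ never gains a neighbor and is never forced. In particular, isolated vertices stay isolated.
- The largest overlap at a vertex can only shrink over time.

**Lemma 6.** Let $xy$ be an edge of a conflict graph. Suppose every neighbor of $x$ with a strictly larger overlap than $y$ has its weight outside $I_x$. Then $\{x,y\}$ is a witness pair. If also $w_x\in I_y$, then $y$ is mandatory.

The hypothesis always holds when $y$ is a best neighbor of $x$.

*Proof.* By duality, let $x$ be a column of the state $(A,T)$. Let $Q'$ be feasible with $y\notin Q'$, and let $A'=A\cup Q'$ certify $T'$. By Lemma 5(a), $y\in T'$. The circuit $D(T,x)$ and the cocircuit $D(T',y)$ share some $h\ne y$, and $L^{A'}_h\ge U_y$.

If $h\ne x$, then (1) shows that $h$ is a neighbor of $x$ with $w_h\in I_x$. Also $U_h>w_h\ge U_y$, contrary to the hypothesis. Hence $h=x$, and $L^{A'}_x\ge U_y>L_x$. This means that $x\in Q'$ and $w_x\notin I_y$, which proves both claims. ∎

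For unit costs, we prove robustness by building an auxiliary graph $W$ on $E$ with the following property.

> (R) Every edge of $W$ is a witness pair, all degrees are at most $\gamma-1$, and every queried element that is not mandatory has positive degree.

Under (R), each queried element outside $Q$ has a $W$-neighbor in $Q$. Hence $\mathrm{ALG}\le\gamma|Q|$.

## 3. Stage 1

A vertex $x$ *points to* a neighbor $y$ if $\bar w_x\in I_y$. Start with $W$ empty and stabilize. While some vertex points to another, choose $x$ pointing to $y$ with the longest possible overlap. Perform the following round, and then stabilize again.

1. Query $y$, call it a *child* of $x$, and add $xy$ to $W$.
2. If $w_y\in I_x$, query $x$.
3. Suppose instead that $w_y\notin I_x$, that $x$ now has $\gamma-1$ children, and that $x$ had a neighbor other than $y$ at the start of the round. Let $y'$ be such a neighbor with the largest overlap, and query $x$. If $w_x\in I_y$, also query $y'$, replace $xy$ by $xy'$ in $W$, and call the round *long*.

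Let $A_1$ be the set queried in Stage 1. Let $V$ be the set of non-isolated vertices at its end, and let $\beta_v$ be the number of children of $v\in V$.

**Lemma 7.** After Stage 1, (R) holds, every $v\in V$ has $W$-degree $\beta_v\le\gamma-2$, and
$$|A_1|+\frac{\beta(V\setminus Q)}{\gamma}\le\Big(1+\frac1\gamma\Big)|Q\cap A_1|+z(A_1).\tag{3}$$

*Proof.* A vertex that points to a neighbor also points to all neighbors with larger overlap. So $y$ is a best neighbor of $x$. Likewise, if $y$ points to $x$, then $x$ is a best neighbor of $y$. Lemma 6 gives three facts.

- The pair $\{x,y\}$ is a witness pair.
- If $w_x\in I_y$, then $y$ is mandatory. Otherwise $x$ hops over $y$, so $y\in Z$.
- If $w_y\in I_x$, then $x\in Q\cup Z$. Indeed, $x$ is mandatory if $y$ points to $x$, and otherwise $y$ hops over $x$.

In a long round, $\{x,y'\}$ is also a witness pair by Lemma 6. Moreover, all $\gamma-1$ children of $x$ are then mandatory. Each was a best neighbor of $x$ when chosen, and the largest overlap at $x$ only shrinks, so each of their intervals contains $w_x$.

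Suppose a round leaves $x$ unqueried with $\gamma-1$ children. Then its only neighbor was $y$, and $w_y\notin I_x$, so $x$ is isolated from then on. Hence non-isolated vertices have at most $\gamma-2$ children between rounds. An element playing the role of $y$ or $y'$ gains one further $W$-edge and is queried. This proves (R) and the degree claim.

For (3), let $R$ be the set queried in one round. The three facts give $|R|\le|Q\cap R|+z(R)$ unless the round is long. In particular, if step 3 stops after querying $x$, then $y\in Z$ and $Q$ meets $\{x,y\}$. In a long round, $|R|\le|Q\cap R|+1$. Forced elements lie in $Q$. So, with $t$ long rounds,
$$|A_1|\le|Q\cap A_1|+z(A_1)+t.$$

Each long round supplies $\gamma$ elements of $Q\cap A_1$: the children of $x$, and one of $x,y'$. The children of vertices in $V\setminus Q$ also lie in $Q\cap A_1$. All these elements are distinct, because each child has one parent and the elements $x,y'$ of a long round are never children. Thus $\gamma t+\beta(V\setminus Q)\le|Q\cap A_1|$, and (3) follows. ∎

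## 4. The graph after Stage 1

Consider any stable state in which no vertex points to another. Let $G_0$ be its conflict graph, restricted to the set $V$ of non-isolated vertices. All later edges lie within $V$.

Place each column $f$ at position $L_f$ and each row $e$ at position $U_e$. Order $V$ from left to right, with rows before columns at equal positions and other ties broken arbitrarily. Then a column $f$ is left of a row $e$ exactly when $L_f<U_e$. So every edge runs from a column to a row on its right.

The *span* of such a pair consists of its two ends and all vertices between them. The pair is *spoiled* if its span is contained in $Z_2$. The *farthest neighbor* of a column is its rightmost neighbor, and that of a row is its leftmost neighbor.

**Lemma 8.**

(a) In every later stable state, a vertex and its farthest neighbor form a witness pair.

(b) Every element that is forced later lies in $V\cap Q\cap Z$.

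(c) Suppose two vertices of a later conflict graph are adjacent in exactly one of that graph and $G_0$. Then the pair is spoiled.

(d) Every unspoiled edge of $G_0$ is a witness pair.

*Proof.* A farthest neighbor is a best neighbor, which gives (a). Part (b) follows from Lemmas 4 and 5(c), because no neighbor of a vertex $x$ has its prediction in $I_x$.

For (c), let the pair consist of row $e$ and column $f$, and take $g,h$ from Lemma 5(b). They are distinct, being a column and a row. Since $g$ does not point to $e$ and $h$ does not point to $f$,
$$w_g\le L_f<U_e\le\bar w_g,\qquad \bar w_h\le L_f<U_e\le w_h.$$
A column in the span has its lower limit in $[L_f,U_e)$, and a row in the span has its upper limit in $(L_f,U_e]$. So both $g$ and $h$ hop over every vertex of the span.

For (d), suppose a feasible set misses an edge of $G_0$. Querying that set in addition gives a stable state without edges. By (c), the edge is spoiled. ∎

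From now on, $A_2\subseteq V$ denotes the set of elements queried after Stage 1.

## 5. Stage 2 for $\gamma\ge3$

### The sweep

The procedure takes weights $\omega_v>0$, demands $0\le d_v\le\omega_v$ and capacities $b_v>0$ on $V$. Compute a minimum $\omega$-weight vertex cover $C$ of the bipartite graph $G_0$, and put $J=V\setminus C$.

We maintain a flow $\phi$ from $C$ to $J$, initially zero, and a set $F\subseteq J$, initially empty. A vertex $r\in J$ receives at most $b_r$, and is *saturated* if it receives exactly $b_r$.

Process the columns of $C$ from left to right, and then the rows of $C$ from right to left. For each $x$ that is still unqueried at its turn:

1. Let $\Gamma(x)$ consist of all $r\in J$ that have been queried as forced elements, together with all unqueried $r\in J$ whose current farthest neighbor is $x$. This set is never updated.
2. Send as much flow as possible from $x$, up to $d_x$, along shortest augmenting paths. Such a path ends at an unsaturated vertex of $J$. It uses arcs $x'\to r$ with $r\in\Gamma(x')$, and arcs $r\to x'$ with $\phi(x',r)>0$.
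3. If $x$ sends $d_x$, query $x$. Otherwise add to $F$ all vertices of $J$ reachable from $x$ along these arcs, and query all unqueried vertices of $\Gamma(x)$.
4. Stabilize.

Augmentations do not change the total outflow of previously processed vertices.

**Lemma 9.** Every pair that carries flow is a witness pair, and all vertices of $F$ are saturated. If only forced or non-isolated vertices are queried after the sweep, then
$$\omega(A_2)\le\omega(Q\cap V)+\sum_{v\in V}\omega_vz_v+2\omega(F)-b(F).\tag{4}$$

*Proof.* The witness property follows from Lemmas 4 and 8(a).

A set that is added to $F$ is saturated. Also, every $x'$ sending flow into it has $\Gamma(x')$ inside it. A later augmenting path entering $F$ could therefore never reach an unsaturated vertex. So the flow into a vertex never changes after that vertex joins $F$. If $X$ is the final set of vertices sending flow into $F$, then
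$$b(F)\le\omega(X),\qquad\text{and}\qquad \Gamma(x)\subseteq F\ \text{ for all }x\in X.\tag{5}$$

*Claim.* Let $xr$ be an unspoiled edge of $G_0$ with $x\in C$ and $r\in J$. If both ends are unqueried at the turn of $x$, then $r\in\Gamma(x)$.

We use induction on the processing order. The edge is present by Lemma 8(c). Suppose $r$ has a farther neighbor $x'$. The span of $x'r$ contains that of $xr$, so $x'r$ is unspoiled and is therefore an edge of $G_0$. Thus $x'\in C$, and its turn came before that of $x$. By induction, $r\in\Gamma(x')$. So $x'$ or $r$ was queried at that turn, a contradiction. This proves the claim.

For $Y\subseteq C$, let $N_J(Y)$ be its set of $G_0$-neighbors in $J$. Then
$$\omega(Y)\le\omega(N_J(Y)).\tag{6}$$
Indeed, if $Y$ contains only rows or only columns, then $(C\setminus Y)\cup N_J(Y)$ is a vertex cover. The general case follows by adding the inequalities for the two sides.

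Take $Y=X\setminus Z_2$. All $G_0$-edges at a vertex $x\in Y$ are unspoiled. At the turn of $x$, each $r\in N_J(\{x\})$ was unqueried, or had been queried as forced, or was already in $F$. In the first two cases $r\in\Gamma(x)$, by the claim and by step 1. So $N_J(Y)\subseteq F$, and (5) and (6) give
$$b(F)\le\omega(F)+\omega(Z_2\cap V).\tag{7}$$

Next take $Y=C\setminus(Q\cup Z)$. By Lemma 8(d), $N_J(Y)\subseteq Q$. Hence
$$\omega(C\setminus Z)\le\omega(Q\cap C)+\omega(Q\cap J)=\omega(Q\cap V).\tag{8}$$

By Lemma 8(c) and the claim, no unspoiled edge meets $J$ after the sweep. So all non-isolated vertices then lie in $C\cup Z$. Together with Lemma 8(b), this gives $A_2\subseteq C\cup(Z\cap V)\cup F$. By (8),
$$\omega(A_2)\le\omega(Q\cap V)+\omega(Z\cap V)+\omega(F).$$
Adding (7) and using $\sum_{v\in V}\omega_vz_v=\omega(Z\cap V)+\omega(Z_2\cap V)$ proves (4). ∎

### Proof of Theorem 1 for $\gamma\ge3$

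After Stage 1, run the sweep with
$$\omega_v=1-\frac{\beta_v}{\gamma},\qquad b_v=\gamma-1-\beta_v\ge1,\qquad d_v=\begin{cases}1&\text{if }\beta_v=0,\\0&\text{otherwise.}\end{cases}$$
The flow is integral. After the sweep, add to $W$ all pairs that carry flow.

Then repeat the following while the conflict graph has an edge. If some non-isolated vertex has positive $W$-degree, query it. Otherwise query a non-isolated vertex and its farthest neighbor, and add this pair to $W$. In either case, stabilize.

*Robustness.* After the sweep, a vertex $r\in J$ has $W$-degree at most $\beta_r+b_r=\gamma-1$. A vertex $x\in C$ has degree at most $\max\{\beta_x,1\}$. Every vertex queried in step 3 of the sweep has a child or an incident flow edge. So (R) holds, and the final loop preserves it.

*Error bound.* Each vertex of $C$ sends flow to at most one vertex. So the vertices of $F$ lie in $|F|$ disjoint witness pairs within $V$, and $|F|\le|Q\cap V|$. Since $\beta_r\le\gamma-2$ and $\gamma\ge3$,
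$$2\omega_r-b_r=3-\gamma+\beta_r\Big(1-\frac2\gamma\Big)\le\frac4\gamma-1\le\frac1\gamma.$$
Substituting into (4),
$$|A_2|\le\omega(A_2)+\frac{\beta(V)}\gamma\le\Big(1+\frac1\gamma\Big)|Q\cap V|+z(V)+\frac{\beta(V\setminus Q)}\gamma.$$
Adding (3) proves the bound, because $A_1\cap V=\emptyset$. ∎

**Remark.** Suppose the input is stable and no vertex points to another, as in the "prediction mandatory free" instances of [1]. The choice $\omega=d=1$, $b=2$ then gives $\mathrm{ALG}\le\min\{\mathrm{OPT}+\kappa,\ 3\,\mathrm{OPT}\}$. The corresponding bound in [1] has $5k_h$ in place of $\kappa$.

## 6. Stage 2 for $\gamma=2$

Now $\beta_v=0$ on $V$, and (R) requires $W$ to be a matching. We select disjoint witness pairs, query one member of each, and postpone the other. The selection rule ensures that, in the end, all remaining edges join postponed vertices.

### The algorithm

We maintain a *pool*, initially $V$, and a graph $H$ on $V$, initially $G_0$.

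After each stabilization, copy into $H$ the current adjacency of every pair of unqueried vertices. A pair with a queried member keeps its previous adjacency in $H$. **Being queried as a forced element does not remove a vertex from the pool.** Write $N(S)$ for the set of $H$-neighbors of $S$ in the pool.

Repeat the following steps.

1. Discard from the pool every vertex with no $H$-neighbor in the pool. If the pool is empty, leave the loop.
2. Let $v$ be the leftmost pool vertex that is either a row, or the rightmost element of a set $S$ of pool columns with $|N(S)|\le|S|$. Let $u$ be the farthest vertex of $N(\{v\})$. Remove $u$ and $v$ from the pool and add $uv$ to $W$. Query $u$ if it is unqueried. Call $v$ *pending* for as long as it is unqueried.
3. Stabilize. While some pending vertex lies in the span of a pair whose adjacency in $H$ has ever changed, query it and stabilize.

After the loop, query all pending rows or all pending columns, whichever are fewer. Then stabilize.

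Step 2 takes polynomial time. Scan the pool from the left. A column reached by the scan qualifies exactly when the pool columns up to it, together with a second copy of it, cannot be matched into the pool rows.

### The invariant

For $p\in V$, let $K_p$ be the set of pool vertices to the left of $p$.

**Lemma 10.** After each step, every pending vertex $p$ satisfies the following.

(i) $K_p$ consists of columns, and $H$ has a matching of $K_p$ into the pool rows.

(ii) If $p$ is a column, there is a possibly empty set $S_p\subseteq K_p$ with $|N(S_p)|=|S_p|$ and $N(\{p\})\subseteq N(S_p)$.

*Proof.* Step 1 removes no vertex of $K_p$ or $N(K_p)$, so it preserves both properties.

The properties involve only adjacencies between a column at or left of $p$ and a row right of $p$. If such an adjacency changes, step 3 queries $p$. So step 3 preserves the properties for all vertices that remain pending.

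Consider step 2. Below, $N$ refers to the pool before $u$ and $v$ are removed. By the choice of $v$, the set $K_v$ consists of columns, and
$$|N(Y)|\ge|Y|+1\quad\text{for every nonempty }Y\subseteq K_v.\tag{9}$$
The step removes exactly one row. By (9) and Hall's theorem, $K_v$ has a matching that avoids this row. There are three cases.

*Case $p=v$.* We have just shown (i). If $v$ is a column, this matching maps $S-v$ into $N(S)-u$. That set has at most $|S|-1$ elements, so the map is onto. Hence $S_v=S-v$ satisfies (ii).

*Case $p$ left of $v$.* Then $K_p\subseteq K_v$, so (i) persists. If $p$ is a column, (9) forces $S_p=\emptyset$. So $N(\{p\})=\emptyset$ and (ii) persists.

*Case $p$ right of $v$.* Then $v\in K_p$ is a column, and $S\subseteq K_p$. A matching of $K_p$ maps $S$ onto $N(S)$, since $|N(S)|\le|S|$. Replace this part by the edge $vu$ and a matching of $S-v$ into $N(S)-u$, which exists by (9). We obtain a matching $\mu$ of $K_p$ containing $vu$, and $\mu-vu$ proves (i).

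If $p$ is a column, $\mu$ maps $S_p$ onto $N(S_p)$. It therefore maps $S_p\setminus\{v\}$ onto $N(S_p)\setminus\{u\}$. So $S_p\setminus\{v\}$ satisfies (ii). ∎

**Lemma 11.** Every unqueried vertex discarded in step 1 is isolated in the conflict graph. Every pair chosen in step 2 is a witness pair.

*Proof.* A pool neighbor of a pending row $p$ lies in $K_p$. A pool neighbor of a pending column $p$ lies in $N(S_p)$. In both cases it has a neighbor in the pool, by Lemma 10. Thus a vertex being discarded has no pending neighbor and no pool neighbor. All other unqueried vertices lie outside $V$ or were discarded earlier, and are isolated by induction. This proves the first statement.

For the second, suppose $u$ or $v$ was queried while in the pool. Then it was forced, so it is mandatory and we are done.

Otherwise $uv$ is a current conflict edge. By Lemma 8(a), it suffices to show that $u$ is the farthest neighbor of $v$. A farther neighbor $p$ would have to be pending.

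- If $v$ is a column, then the pool row $u$ is left of $p$. This contradicts (i).
- If $v$ is a row, then $v\in N(\{p\})\subseteq N(S_p)$. So $S_p$ is a nonempty subset of $K_v$ with $|N(S_p)|=|S_p|$. This contradicts (9). ∎

### Proof of Theorem 1 for $\gamma=2$

When the pool is empty, every non-isolated vertex is pending. After the final queries, all unknown rows or all unknown columns are therefore isolated. No edge remains, so the queried set is feasible.

The pairs chosen in step 2 are disjoint witness pairs. Every element of $A_2$ outside them was forced. So (R) holds, and $\mathrm{ALG}\le2\,\mathrm{OPT}$.

Let $m$ be the number of these pairs, and let $s$ be the number of elements of $A_2$ outside them. Then $m+s\le|Q\cap V|$. Besides those $s$ elements, $A_2$ contains:

- the $m$ vertices chosen as $u$;
- vertices chosen as $v$ that are queried as forced elements or in step 3, all of which lie in $Z$ by Lemma 8(b),(c);
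- at most $m/2$ vertices queried as the smaller pending side.

Hence
$$|A_2|\le s+\tfrac32m+z(V)\le\tfrac32|Q\cap V|+z(V).$$
Adding (3) completes the proof of Theorem 1. ∎

## 7. Arbitrary query costs: proof of Theorem 2

We combine the sweep with the local-ratio method [10]. Put $\lambda=1/(\gamma-1)\in(0,1]$. The target trade-off is $(1+\lambda,\,1+1/\lambda)$, the curve known from ski rental with predictions [11].

Each element has a residual cost, initially $c_e$. A *payment* of size $\delta$ on an ordered witness pair $(y,x)$ lowers the residual cost of $y$ by $\delta$ and that of $x$ by $\lambda\delta$. Residual costs stay nonnegative. The algorithm has three parts.

1. Stabilize. While some vertex $x$ points to a neighbor, let $y$ be a best neighbor of $x$. Make the largest possible payment on $(y,x)$, query each of the two whose residual cost is now zero, and stabilize.
2. Let $\omega$ be the residual costs after part 1. They are positive on the set $V$ of non-isolated vertices. Run the sweep with $d=\omega$ and $b=\omega/\lambda$. Record each final flow value $\phi(x,r)$ as a payment on $(x,r)$.
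3. While an edge remains, take a non-isolated vertex and its farthest neighbor, in either order. Make the largest possible payment on this pair, which may be zero. Query its members of residual cost zero, and stabilize.

*Robustness.* Every queried element is mandatory or has final residual cost zero. A payment removes $(1+\lambda)\delta$ in total, and at least $\lambda\delta$ of it from $Q$. Since $(1+\lambda)/\lambda=\gamma$, ALG is at most $\gamma$ times the amount removed from $Q$, plus the final residual cost of $Q$. This is at most $\gamma\,c(Q)$.

*Error bound.* Let $\pi=c-\omega$ be the amounts paid in part 1. In each such payment, $x$ points to $y$. By Lemma 6, either $y\in Q$, or else $y\in Z$ and $x\in Q$. Therefore
$$\pi(E)\le(1+\lambda)\pi(Q)+\pi(Z).$$
The set $A_1$ queried in part 1 satisfies $\omega(A_1)=\omega(Q\cap A_1)$.

Each $r\in F\setminus Q$ receives $b_r\ge\omega_r$ units of flow, all from $Q\cap C$. Hence $\omega(F)\le\omega(Q\cap V)$. Since $2-1/\lambda\le\lambda$, inequality (4) gives
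$$\omega(A_2)\le(1+\lambda)\,\omega(Q\cap V)+\sum_{v\in V}\omega_vz_v.$$
Altogether,
$$\mathrm{ALG}\le\pi(E)+\omega(A_1)+\omega(A_2)\le(1+\lambda)\,c(Q)+\sum_vc_vz_v.$$
As $1+\lambda=\gamma/(\gamma-1)$, this proves the theorem. ∎

## 8. Proof of Proposition 3

Take two parallel edges $e,f$ with $I_e=(0,2)$ and $I_f=(1,3)$.

(a) Predict $\bar w_e=1/2$ and $\bar w_f=5/2$. The edge queried first gets weight $3/2$, and the other gets its predicted weight. Then $\mathrm{ALG}=2$ and $\mathrm{OPT}=k_h=1$, so $\alpha+\eta\ge2$.

(b) Predict $\bar w_e=1/2$ and $\bar w_f=3/2$. Let $c_f=1$ and $c_e=t>\gamma-1$. If the algorithm starts with $e$, the weights $w_e=3/2$ and $w_f=5/2$ give ratio $t+1>\gamma$. So a $\gamma$-robust algorithm starts with $f$. With correct predictions it then pays $t+1$, while $\mathrm{OPT}=t$. Letting $t$ decrease to $\gamma-1$ proves the claim. ∎
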